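# On the Accuracy of Semiclassical Charge Transport in Quantum-Cascade Lasers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a bound on the total quantum correction to the semiclassical current of a biased quantum-cascade structure. The bound follows from the Hamiltonian of a carrier coupled to a Gaussian environment with decaying correlations. It holds at arbitrarily long times, for any number of subbands, with no Born, Markov, or in-plane factorization approximation. With $\Gamma$ the scattering strength, $\tau$ the memory time, and $\Delta$ the smallest level spacing, we find that: (i) the error in the drift velocity is at most of order $\Gamma\ell\,[(\Gamma/\Delta)^2+\Gamma\tau]$, where the length $\ell$ is obtained from the Boltzmann equation; (ii) the first term is optimal up to a numerical factor; (iii) neither $\Delta\gg\Gamma$ nor a nearly diagonal density matrix guarantees a small relative error.

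---

In a quantum-cascade laser (QCL) [1,2], electrons descend a periodic ladder of subbands under an applied bias. Device design often treats this motion as golden-rule hopping between Wannier-Stark states. Iotti and Rossi [3] tested that picture against a Markovian density-matrix simulation of a mid-infrared device. They found corrections of a few percent, which they attributed to the smallness of the stationary coherences.

Later work showed the limits of this conclusion. Hopping models fail for thick injection barriers [4], and overestimates of 10–60% have been reported even in the mid-infrared [5]. The microscopic current is in fact carried entirely by off-diagonal density-matrix elements [6]. The accepted rule is that hopping is reliable when level splittings exceed the broadening. It rests on the two-level tunneling formula [1,7], on Green's functions in the Born approximation [8], and on simulations [9].

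Rigorous results come from the theory of open systems. For a finite system with a fixed spectrum, the weak-coupling limit [10] is controlled uniformly in time [11]. There are explicit error bounds for nonsecular master equations [12,13], their steady states [14], and their long-time and higher-order versions [15], and for the secular approximation over finite times [16]. Drift in a tilted lattice has been proved for repeated collisions, and for fields that vanish with the coupling [17].

To our knowledge two issues remain open: (i) a bound on the difference between the exact and the Boltzmann current of an infinite cascade at fixed bias; (ii) the sharp dependence of that difference on the level spacing. We address both in two steps. First, we use the Boltzmann equation to construct a coordinate that advances at the same mean rate from every state. Second, we correct this coordinate so that it advances almost uniformly under the exact dynamics as well.

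We set $\hbar=1$ and label the states by $i=(\mathbf k,\lambda,\nu)$. Here $\lambda\in\mathbb Z$ is the stage, $\nu$ is one of finitely many subbands, and $\mathbf k$ lies on an arbitrary finite in-plane mesh. The carrier Hamiltonian $H$ has eigenvalues $E_i=E_{\mathbf k\nu}-\lambda V$, and $Z=\lambda d$ is the stage position. Let $\Delta>0$ be the smallest spacing between distinct states with the same $\mathbf k$. The total Hamiltonian is

$$H_{\rm tot}=H-W+H_B+\sum_a A_aB_a . \tag{1}$$

The operator $W$ is the second-order polaron shift, given in Eq. (7). Thus $H-W$ is the bare Hamiltonian and the $E_i$ are the dressed levels. The case of bare levels is treated in note [18].

The Hermitian carrier operators $A_a$ obey $\|A_a\|\le1$ and $\sup_a\|[A_a,Z]\|<\infty$. The $B_a$ are stationary, zero-mean Gaussian boson fields with $\langle B_a(s)B_b\rangle=\delta_{ab}C_a(s)$ and $\sum_aC_a(0)<\infty$. We assume that

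$$\Gamma=\sum_a\int|C_a(s)|\,ds,\qquad \eta\equiv\Gamma\tau=\sum_a\int|s\,C_a(s)|\,ds \tag{2}$$

are finite. Unmarked integrals run over the real line.

With $\gamma_a(\omega)=\int C_a(s)e^{i\omega s}ds$, we also assume that the tensor $\sum_a\gamma_a(\omega)(A_a)_{ij}(A_a)_{lm}$ is real, is invariant under a shift by one stage, and vanishes unless $\mathbf k_i+\mathbf k_l=\mathbf k_j+\mathbf k_m$. These symmetries hold for real envelope functions in a homogeneous isotropic field, such as that of damped bulk phonons. The $A_a$ are then the projections of $\cos\mathbf q\cdot\mathbf r$ and $\sin\mathbf q\cdot\mathbf r$, and reality follows by pairing $q_z$ with $-q_z$.

The carrier starts in any state confined to finitely many stages and uncorrelated with the environment. We denote by $v$ any limit point of $\langle Z\rangle_t/t$ as $t\to\infty$, so convergence to a steady state is not assumed. For a dilute gas of sheet density $n_s$ per stage, the current density is $en_sv/d$.

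We begin with the semiclassical step. The Boltzmann equation is

$$\dot f_i=\sum_j(P_{ij}f_j-P_{ji}f_i),\qquad P_{ji}=\sum_a\gamma_a(E_i-E_j)\,|(A_a)_{ji}|^2 . \tag{3}$$

We assume that it has a unique periodic stationary solution $f$ normalized over one stage. The semiclassical velocity is $v_{\rm sc}=\sum_if_iu_i$, summed over one stage, with $u_i=\sum_jP_{ji}(Z_j-Z_i)$.

Since $v_{\rm sc}-u$ is orthogonal to $f$, the finite linear system $\sum_jP_{ji}(\chi_j-\chi_i)=v_{\rm sc}-u_i$ has a periodic solution $\chi$. Up to a constant, $\chi_i$ is the mean lead eventually gained by a carrier launched in state $i$. It is the corrector of homogenization theory [19]. The diagonal operator $X=Z+\chi$ satisfies

$$\sum_jP_{ji}(X_j-X_i)=v_{\rm sc}\quad\text{for every } i . \tag{4}$$

We define

$$\ell=\sup_a\|[A_a,X]\|,\qquad \epsilon=\pi\Gamma/\Delta .$$

The length $\ell$ is at most the hopping length $\sup_a\|[A_a,Z]\|$ plus $\max\chi-\min\chi$. It is unchanged when all rates are multiplied by a common factor.

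Our main result is that, *under the assumptions above and for all values of $\epsilon$ and $\eta$,*

$$\boxed{\;|v-v_{\rm sc}|\le\Gamma\ell\left[\epsilon^2+\eta\,(8+5\eta)(1+\epsilon+\epsilon^2)\right].\;} \tag{5}$$

To prove it we turn to the quantum step. For a carrier operator $O$, write $O(s)=e^{iHs}Oe^{-iHs}$ and $\delta O=i[H,O]$, and let $O[t]$ be the Heisenberg operator evolved with $H_{\rm tot}$. Since position is unbounded, we use the seminorm

$$\|O\|_*=\sup_{a,s}\|[A_a(s),O]\| .$$

It vanishes on constants and obeys $\|O\|_*\le2\|O\|$. Because $X$ commutes with $H$, we have $\|X\|_*=\ell$.

Introduce

$$\Lambda_a^+=\tfrac12\int C_a(s)A_a(-s)\,ds,\qquad \Lambda_a^-=\tfrac12\int{\rm sgn}(s)\,C_a(s)A_a(-s)\,ds . \tag{6}$$

These are the energy-conserving and principal-value parts of $\Lambda_a=\Lambda_a^++\Lambda_a^-=\int_0^\infty C_a(s)A_a(-s)ds$. The polaron shift and the Born-Markov generator are

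$$W=\frac1{2i}\sum_a\left(A_a\Lambda_a^--{\rm h.c.}\right),\qquad \mathcal LO=i[H-W,O]+\sum_a\left([A_a,O]\Lambda_a+{\rm h.c.}\right), \tag{7}$$

and $\|W\|\le\Gamma/2$.

We first show that, for Hermitian $O$ with $O-Z$ and $\delta O$ bounded, the exact dynamics obeys

$$\left|\langle O\rangle_t-\langle O\rangle_0-\int_0^t\langle\mathcal LO\rangle_{t'}\,dt'\right|\le(5\Gamma t+1)\,\eta\,\|O\|_* . \tag{8}$$

This is a version of the estimate of Refs. [12,13] in which only commutators of $O$ appear.

Put $M_a=[A_a,O]$. The Heisenberg equation gives $d\langle O\rangle_t/dt=\langle i[H-W,O]\rangle_t+i\sum_a\langle M_aB_a\rangle_t$. By Wick's theorem, $B_a$ is contracted with one interaction vertex in either the forward or the backward propagator [20]. The two contributions are complex conjugates, so that exactly

$$i\langle M_aB_a\rangle_t=2\,{\rm Re}\int_0^tC_a(s)\,\big\langle M_a[t]\,A_a[t-s]\big\rangle\,ds . \tag{9}$$

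For $t-s\le u\le t$, consider

$$F(u)=\big\langle M_a[t]\,\big(A_a(t-s-u)\big)[u]\big\rangle .$$

At $u=t-s$ this is the correlation in Eq. (9). At $u=t$ it equals $\langle M_aA_a(-s)\rangle_t$.

In $dF/du$ the commutators with $H$ cancel. The commutator with $W$ contributes at most $\Gamma\|M_a\|$. Each remaining term contains one field $B_b$ multiplied by a commutator of norm at most 2. We contract $B_b$ as before. The propagators cover the interval $[0,t]$ twice, and every resulting correlation is bounded by the product of the norms of its carrier operators. That term is therefore at most $4\|M_a\|\int|C_b|$. Summing over $b$ gives

$$|F(t)-F(t-s)|\le5\Gamma s\,\|O\|_* .$$

Replacing $F(t-s)$ by $F(t)$ in Eq. (9) and summing over $a$ thus costs at most $5\Gamma\eta\|O\|_*$. Extending the $s$ integral to infinity costs at most $2\|O\|_*\sum_a\int_t^\infty|C_a|$, whose integral over all $t>0$ is $\eta\|O\|_*$. This proves Eq. (8).

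Next we remove the principal-value terms, using a transformation of the memory-dressing type introduced in Ref. [12]. Write $\mathcal L=\delta+\mathcal D+\mathcal S$, where

$$\mathcal DO=\sum_a\left([A_a,O]\Lambda_a^+-\Lambda_a^{+\dagger}[A_a,O]\right) \tag{10}$$

is the golden-rule scattering superoperator with all its nondiagonal terms. Define

$$\Phi_{E,E'}O=EOE'-\tfrac12\{EE',O\}=\tfrac12\left([E,O]E'+E[O,E']\right).$$

Inserting $W$ from Eq. (7) gives $\mathcal S=\sum_a(\Phi_{A_a,\Lambda_a^-}+\Phi_{\Lambda_a^{-\dagger},A_a})$. Since $C_a(s)^*=C_a(-s)$, this becomes

$$\mathcal S=\tfrac12\sum_a\int ds\;{\rm sgn}(s)\,C_a(s)\left[\Phi_{A_a,A_a(-s)}-\Phi_{A_a(s),A_a}\right].$$

Now let

$$\mathcal K=\tfrac12\sum_a\int ds\;{\rm sgn}(s)\,C_a(s)\int_0^sdu\;\Phi_{A_a(u),A_a(u-s)} .$$

The substitution $(s,u)\to(-s,u-s)$ shows that $\mathcal K$ preserves Hermiticity. By the Leibniz rule, the $u$ derivative of $\Phi=\Phi_{A_a(u),A_a(u-s)}$ is $\delta\Phi-\Phi\delta$. Hence $\delta\mathcal K-\mathcal K\delta=-\mathcal S$, and

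$$\mathcal L(O+\mathcal KO)=(\delta+\mathcal D)O+\mathcal K\delta O+(\mathcal D+\mathcal S)\mathcal KO . \tag{11}$$

Equation (10) and the bound $\|\Phi O\|\le\|O\|_*$ give

$$\|\mathcal DO\|\le\Gamma\|O\|_*,\qquad\|\mathcal SO\|\le\Gamma\|O\|_*,\qquad\|\mathcal KO\|\le\tfrac12\eta\|O\|_* . \tag{12}$$

It remains to choose $O$. On operators that conserve $\mathbf k$, define $(RO)_{ij}=O_{ij}/[i(E_i-E_j)]$ for distinct states of equal $\mathbf k$, with all other elements zero. Then $\delta RO$ is the off-diagonal part of $O$, and [21]

$$\|RO\|\le\frac{\pi}{2\Delta}\|O\| . \tag{13}$$

By the assumed symmetries, $\mathcal D$ preserves $\mathbf k$ conservation and has real coefficients in the basis $\{i\}$. We take

$$O=X+Y_1+Y_2,\qquad Y_1=-R\mathcal DX,\qquad Y_2=-R\mathcal DY_1 .$$

Equations (12) and (13) give $\|Y_1\|_*\le\epsilon\ell$ and $\|Y_2\|_*\le\epsilon^2\ell$.

Two cancellations now occur. First, $(\Lambda_a^+)_{ji}=\tfrac12\gamma_a(E_i-E_j)(A_a)_{ji}$, so the diagonal of $\mathcal DX$ is the left side of Eq. (4). Therefore $\delta Y_1=v_{\rm sc}-\mathcal DX$.

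Second, $\mathcal DX$ is real and symmetric, so $Y_1$ and $\mathcal DY_1$ are Hermitian and purely imaginary. The diagonal of $\mathcal DY_1$ must then vanish, and $\delta Y_2=-\mathcal DY_1$. This is why there is no correction of first order in $\Gamma/\Delta$. Since $\delta X=0$, we obtain

$$(\delta+\mathcal D)O=v_{\rm sc}+\mathcal DY_2,\qquad\|\mathcal DY_2\|\le\Gamma\ell\epsilon^2 . \tag{14}$$

With $m=1+\epsilon+\epsilon^2$, we have $\|O\|_*\le m\ell$, $\|\delta O\|_*\le2\Gamma m\ell$, and $\|\mathcal KO\|_*\le\eta m\ell$. Equations (11), (12), and (14) yield

$$\|\mathcal L(O+\mathcal KO)-v_{\rm sc}\|\le\Gamma\ell\,(\epsilon^2+3\eta m).$$

The operator $O+\mathcal KO$ meets the conditions of Eq. (8), because $\delta\mathcal KO=\mathcal K\delta O-\mathcal SO$ is bounded. Its seminorm is at most $(1+\eta)m\ell$. Since it differs from $Z$ by a bounded operator,

$$|\langle Z\rangle_t-\langle Z\rangle_0-v_{\rm sc}t|\le\Gamma\ell\left[\epsilon^2+3\eta m+5\eta(1+\eta)m\right]t+{\rm const}$$

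for all $t\ge0$. This proves Eq. (5).

The bound has two immediate consequences. If all $C_a$ are multiplied by $g$, then $v_{\rm sc}\propto g$ while the error is $O(g^2)$. A nonzero hopping current therefore implies a permanent drift of the exact dynamics at small but fixed coupling.

Moreover, $\epsilon^2\le\eta$ as soon as $\Delta\ge\pi\sqrt{\Gamma/\tau}$. For $\eta\ll1$, the Boltzmann current is then accurate to the same order $\Gamma\tau$ that is established for nonsecular equations [14]. A bound linear in $\Gamma/\Delta$ would require the much stronger condition $\Delta\gtrsim1/\tau$.

The construction also applies directly to Markovian transport models like that of Ref. [3], including elastic scattering. Let $\mathcal D$ be any real, periodic, $\mathbf k$-conserving scattering superoperator of Redfield or Lindblad form, with $X$ built from its own rates. Let $\rho\ge0$ be a periodic stationary state of unit trace per stage. Its velocity is $v_{\rm dm}={\rm tr}\,\rho\,\mathcal DZ$. Stationarity gives ${\rm tr}\,\rho(\delta+\mathcal D)Y=0$ for $Y=\chi,Y_1,Y_2$, so

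$$v_{\rm dm}-v_{\rm sc}={\rm tr}\,\rho\,(\mathcal DX-v_{\rm sc})={\rm tr}\,\rho\,\mathcal DY_2 . \tag{15}$$

The correction therefore lies between the edges of the spectrum of $\mathcal DY_2$. This error bar requires no solution of the density-matrix equation, and it weighs each level spacing by the relevant matrix elements. In particular,

$$|v_{\rm dm}-v_{\rm sc}|\le\left(\frac{\pi\|\mathcal D\|}{2\Delta}\right)^2\|\mathcal DX-v_{\rm sc}\|, \tag{16}$$

where $\|\mathcal D\|$ is the norm on bounded, periodic, $\mathbf k$-conserving operators. The quadratic law survives asymptotically when carrier-carrier scattering and Pauli blocking are included [22].

Equation (15) also reconciles Refs. [3] and [6]. The microscopic velocity operator is imaginary in the Wannier-Stark basis, so the *current* is carried by ${\rm Im}\,\rho_{ij}$. The operator $\mathcal DX-v_{\rm sc}$ is real and off-diagonal, so the *error of the hopping formula* is carried by ${\rm Re}\,\rho_{ij}$ with $i\ne j$. The first can account for the whole current while the second is small.

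We finally show that the term $\Gamma\ell\epsilon^2$ cannot be improved. Take one value of $\mathbf k$ and three levels per stage, with energies $0,\Delta,2\Delta$. With $T$ the shift to the next stage, define

$$b_1=T|1\rangle\frac{\langle1|+\langle2|}{\sqrt2},\qquad b_2=T|3\rangle\langle2|,\qquad b_3=T|1\rangle\langle3| ,$$

and assign them the rates $(w_1,w_2,w_3)=(2w,w,r)$, with $0<r\le w\le\Delta$. Each $b_n$ supplies two channels, $(b_n+b_n^\dagger)/2$ and $(b_n-b_n^\dagger)/2i$, both with $C(s)=w_n\kappa\,e^{-iVs-\kappa|s|}$. For $V\ge3\Delta$ all our assumptions hold, with $\Gamma=4(3w+r)$ and $\tau=1/\kappa$.

Let $\kappa\to\infty$ with $V/\kappa\to\infty$. Then $\eta\to0$ and $W\to0$. In $\Lambda_a$, the $b_n$ part of $A_a$ acquires the factor $w_n$ and the $b_n^\dagger$ part vanishes. Hence

$$(\mathcal L-\delta)O\to\sum_nw_n\left(b_n^\dagger Ob_n-\tfrac12\{b_n^\dagger b_n,O\}\right). \tag{17}$$

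Semiclassically, the carrier ends up hopping from level 1 to level 1, so $v_{\rm sc}=wd$. Equation (4) is solved by $\chi=d\,(0,\;1-w/2r,\;1-w/r)$, which gives $\ell\le wd/r$.

The stationary intrastage density matrix of the limiting generator has $\rho_{13}=\rho_{23}=0$ and obeys

$$2\rho_{22}=-{\rm Re}\,\rho_{12},\qquad r\rho_{33}=w\rho_{22},\qquad\left(\tfrac32w-i\Delta\right)\rho_{12}=-\tfrac12w(\rho_{11}+\rho_{22}).$$

The normalized solution is unique. It has $\rho_{22}=p(\rho_{11}+\rho_{22})$, where $p=3w^2/(18w^2+8\Delta^2)$. Its velocity $d\sum_nw_n{\rm tr}\,\rho\,b_n^\dagger b_n$ is

$$v_\infty=wd\,\frac{1-2p}{1+pw/r} . \tag{18}$$

This is also the limit of the exact velocity. Indeed, uniqueness provides a periodic intrastage matrix $Y$, independent of $\kappa$ and $V$, such that the limiting generator maps $Z+Y$ to the constant $v_\infty$. Applying Eq. (8) to $Z+Y$ gives $v\to v_\infty$.

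For $pw\le r\le w$, Eq. (18) implies $v_{\rm sc}-v_\infty\ge wp\ell/2$. Since $w\ge\Gamma/16$ and $p\ge3w^2/(26\Delta^2)$, this is at least a fixed fraction of $\Gamma\ell\epsilon^2$. Both the exponent and the factor $\ell$ in Eq. (5) are therefore necessary.

If instead $r\to0$ at fixed $w/\Delta$, however small, then $v_\infty/v_{\rm sc}\to0$, although $|\rho_{12}|\le w/2\Delta$. A weak coherence feeds a long-lived level that the Boltzmann dynamics never populates, and that level eventually holds almost all the charge. The usual comparison of splitting and broadening misses this failure, whereas $\ell$ detects it.

These results have limits. Equation (5) covers neither static disorder nor degenerate carriers, which we treat only at the Markovian level. We do not claim that its memory term is optimal. For weakly damped optical phonons $\eta$ is large, because Eq. (2) ignores phase cancellation across the in-plane continuum, and the informative statement is then Eq. (15). We have not evaluated the bounds for a specific device.

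In summary, the smallness of quantum corrections observed numerically in Ref. [3] has been replaced by an explicit inequality for the exact long-time current of a cascade coupled to a Gaussian environment. Coherence enters at second order in $\Gamma/\Delta$ and memory at most at first order in $\Gamma\tau$. Both are weighted by a length computable from the Boltzmann equation, and no criterion based on $\Gamma/\Delta$ and $\Gamma\tau$ alone can guarantee a small relative error.

---

[1] R. F. Kazarinov and R. A. Suris, Sov. Phys. Semicond. **5**, 707 (1971); **6**, 120 (1972).

[2] J. Faist *et al.*, Science **264**, 553 (1994).

[3] R. C. Iotti and F. Rossi, Phys. Rev. Lett. **87**, 146603 (2001).

[4] H. Callebaut and Q. Hu, J. Appl. Phys. **98**, 104505 (2005).

[5] S. Soleimanikahnoj, O. Jonasson, F. Karimi, and I. Knezevic, arXiv:1710.08870.

[6] S.-C. Lee, F. Banit, M. Woerner, and A. Wacker, Phys. Rev. B **73**, 245320 (2006).

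[7] C. Sirtori *et al.*, IEEE J. Quantum Electron. **34**, 1722 (1998). This two-level model already shows a correction quadratic in the ratio of broadening to splitting.

[8] A. Wacker, Phys. Rep. **357**, 1 (2002).

[9] C. Weber, A. Wacker, and A. Knorr, Phys. Rev. B **79**, 165322 (2009).

[10] E. B. Davies, Commun. Math. Phys. **39**, 91 (1974).

[11] M. Merkli, Ann. Phys. **412**, 167996 (2020).

[12] F. Nathan and M. S. Rudner, Phys. Rev. B **102**, 115109 (2020).

[13] E. Mozgunov and D. Lidar, Quantum **4**, 227 (2020).

[14] F. Nathan and M. S. Rudner, arXiv:2206.02917. This is the closest earlier result. It turns a bound on the equation of motion into a bound on stationary observables by inverting the full quantum generator, given convergence to a steady state. Here only the Boltzmann generator is inverted.

[15] T. Ikeuchi and T. Mori, arXiv:2604.21366; J.-H. Pei and J.-F. Chen, arXiv:2611.24911; J. Agerskov and F. Nathan, arXiv:2603.04504.

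[16] D. Burgarth, P. Facchi, G. Gramegna, and K. Yuasa, arXiv:2603.26606.

[17] L. Bruneau, S. De Bièvre, and C.-A. Pillet, arXiv:1012.2657; W. De Roeck, J. Fröhlich, and K. Schnelli, J. Math. Phys. **55**, 075206 (2014).

[18] If $W$ is omitted from Eq. (1), then Eq. (8) holds with 4 in place of 5 and with $\mathcal L=\delta+\mathcal D_0$. Here $\mathcal D_0$ is Eq. (10) with $\Lambda_a$ in place of $\Lambda_a^+$. Again $\|\mathcal D_0O\|\le\Gamma\|O\|_*$, and the diagonal of $\mathcal D_0X$ is $v_{\rm sc}$. The choice $O=X-R\mathcal D_0X$ gives $|v-v_{\rm sc}|\le\Gamma\ell[\epsilon+4\eta(1+\epsilon)]$.

[19] Correctors and successively corrected test functions are standard tools. See A. Bensoussan, J.-L. Lions, and G. Papanicolaou, *Asymptotic Analysis for Periodic Structures* (North-Holland, Amsterdam, 1978).

[20] Wick's theorem is applied term by term to the Dyson series in the interaction picture of $H+H_B$. On a time path of length $L$, the terms with $n$ contractions and $n'$ insertions of $W$ are bounded by $(2n-1)!!\,[\sum_aC_a(0)]^n\|W\|^{n'}L^{2n+n'}/[(2n)!\,n'!]$, times the norms of the inserted operators. The series thus converges absolutely at every finite time. The operator $Z$ enters only through its bounded commutators with $A_a$ and $W$.

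[21] By a theorem of Sz.-Nagy, the infimum of $\int|h|$ over functions with $\int h(s)e^{i\omega s}ds=1/(i\omega)$ for $|\omega|\ge\Delta$ is $\pi/2\Delta$. See R. Bhatia, *Matrix Analysis* (Springer, New York, 1997), Chap. VII, where it is applied to operator equations. Taking the odd part of $h$ preserves the condition, does not increase the norm, and makes the transform vanish at $\omega=0$. Then $RO=\int h(s)O(s)ds$, which gives Eq. (13).

[22] Keep $H$ fixed and retain finitely many density-matrix elements per stage, as simulations do. Consider $-i[H,\rho]+g\,\mathcal C(\rho)=0$ with current $g\,j(\rho)$. Assume that the number- and Hermiticity-conserving collision term $\mathcal C$ and the real-valued flux $j$ are polynomials with real coefficients. Write $\rho=f+\sigma$, with $f$ diagonal and $\sigma$ off-diagonal. Stationarity reads $\mathcal C_{ii}(\rho)=0$ and $i(E_i-E_j)\sigma_{ij}=g\,\mathcal C_{ij}(\rho)$. At $g=0$ a stationary Boltzmann distribution $f_{\rm sc}$ solves these equations with $\sigma=0$. The Jacobian there is block triangular, and it is invertible if the linearized Boltzmann operator is invertible at fixed density. In that case the implicit function theorem gives a unique analytic branch $\rho(g)$ near $f_{\rm sc}$. Complex conjugation and uniqueness imply $\rho(-g)=\rho(g)^*$. Hence $j(\rho(g))$ is even in $g$ and equals $j(f_{\rm sc})+O(g^2)$.
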